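\documentclass{article}

\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf,margin=.5cm]{caption}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Universal Graphs for Trees by Gluing Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(n)$ be the least number of edges of an $n$-vertex graph that contains all trees on $n$ vertices. Becker, Panagiotou and Pasch proved that $s(n)\le \frac{19}{6\ln 3}n\ln n+O(n)$, where $\frac{19}{6\ln 3}\approx 2.88$. We give a short and elementary proof of the stronger bound $s(n)\le\frac{11}{6}n\lceil\log_2 n\rceil$, whose leading constant is $\frac{11}{6\ln 2}\approx 2.64$. The proof rests on one observation: if two ordered graphs have $n$ vertices in total and all their intervals are universal for forests, then $11n/6$ additional edges give their concatenation the same property.

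The argument carries over to graphs of treewidth $w$, where it improves the upper bound of Becker, Panagiotou and Pasch by the same factor.
\end{abstract}

\section{Introduction}

We call a graph \emph{universal} for a family of graphs if it has a copy of each member of the family as a subgraph. Let $s(n)$ denote the smallest number of edges in an $n$-vertex graph that is universal for the $n$-vertex trees. The problem of determining $s(n)$ goes back to Chung and Graham, who proved that it has order $n\ln n$~\cite{CG78,CG83}. An error in their upper bound was found and repaired by Frati, Hoffmann and T\'oth~\cite{FHT}; the corrected leading constant is $\frac{7}{2\ln 2}$, see~\cite{KKKW}. Kaul, Kim, Kim and Wood~\cite{KKKW} lowered it to $\frac{14}{5\ln 2}$, and Becker, Panagiotou and Pasch~\cite{BPP} then showed that
\begin{equation}\label{eq:BPP}
    s(n)\le\frac{19}{6\ln 3}\,n\ln n+O(n).
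\end{equation}
In the other direction, Gy\H{o}ri, Li, Salia and Tompkins~\cite{GLST} proved $s(n)\ge n\ln n-O(n)$. Very recently, He, Salia and Tompkins~\cite{HST} matched this with $s(n)\le n\ln n+O(n\ln\ln n)$.

Both of these routes to~\eqref{eq:BPP} are long. The proof in~\cite{BPP} embeds forests into a graph built on a ternary tree, using splittings into as many as six parts and a detailed case analysis. The proof in~\cite{HST} combines colored separators, expanders, fractional allocations and iterated rounding. Our main result is a proof of about one page for the following bound.

\begin{theorem}\label{thm:main}
For every $n\ge1$ we have $s(n)\le\frac{11}{6}n\lceil\log_2 n\rceil$.
\end{theorem}

Since $\frac{11}{6\ln 2}=2.644\dots$ and $\frac{19}{6\ln 3}=2.882\dots$, this implies~\eqref{eq:BPP}. For large $n$ it is weaker than the bound of~\cite{HST}; the contribution here is the simplicity of the argument, which consists of one separator lemma, one embedding step and one geometric series.

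Several ingredients have precedents. Embedding by recursive removal of separating vertices is the method of Chung and Graham~\cite{CG83}. Frati, Hoffmann and T\'oth~\cite{FHT} already embed trees into every interval of an ordered host graph. The idea of splitting a forest into three parts at one vertex is taken from~\cite{BPP}, and our Lemma~\ref{lem:split} is a symmetric variant of Lemma~7 there. It is also standard to obtain an exact bisection of a tree by repeatedly cutting a leftover piece that shrinks geometrically, see for example~\cite{BCLR,Chung90}. What we add is a gluing operation that performs such a bisection at the seam between two ordered graphs. The separating vertices are taken from the end of one of the two graphs, so that what remains of that graph is still an interval. The two graphs can therefore be treated as black boxes, and this removes the case analysis.

The operation also works for graphs of bounded treewidth. Recall that a \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $Z_t\subseteq V(G)$ to each node $t$ of a tree, in such a way that each edge of $G$ lies within a bag and the nodes whose bags contain any given vertex form a nonempty subtree. The \emph{treewidth} of $G$ is at most $w$ if this can be done with bags of size at most $w+1$. We write $s_w(n)$ for the smallest number of edges in an $n$-vertex graph that is universal for the $n$-vertex graphs of treewidth at most $w$.

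\begin{theorem}\label{thm:tw}
For all $n>w\ge1$ we have $s_w(n)\le\frac{11}{6}(w+1)n\big\lceil\log_2\frac{n}{w+1}\big\rceil+\frac12wn$.
\end{theorem}

This improves the upper bound $\frac{19}{6\ln3}(w+1)n\ln(n/w)+O(nw)$ of~\cite[Theorem~3]{BPP}. We do not revisit the lower bound $nw\ln(n/w)-O(nw)$ proved there.

\section{Basic construction \& proof overview}\label{sec:overview}

We write $|G|$ for the number of vertices of a graph $G$. An \emph{ordered graph} comes with a linear order on its vertices, and an \emph{interval} is a possibly empty set of consecutive vertices.

\begin{definition}\label{def:universal}
A set $W$ of vertices of a graph $G$ is \emph{universal} if $G[W]$ contains every forest on $|W|$ vertices. An ordered graph is \emph{interval-universal} if all its intervals are universal.
\end{definition}

Let $L$ and $R$ be disjoint ordered graphs, and put $\ell=|L|$, $r=|R|$ and $n=\ell+r$. We place $L$ before $R$ and number the vertices outwards from the seam, so that the order is
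\[
    \underbrace{x_\ell,\ \dots,\ x_2,\ x_1}_{L},\ \underbrace{y_1,\ y_2,\ \dots,\ y_r}_{R}.
\]
For integers $j,a,b\ge0$ with $j+a\le\ell$ and $b\le r$, the set
\[
    W(j,a,b)=\{x_{j+1},\dots,x_{j+a}\}\cup\{y_1,\dots,y_b\}
\]
is called a \emph{window of depth $j$} provided that
\begin{equation}\label{eq:window}
    a\le \ell/2^j,\qquad b\le r/2^j\qquad\text{and}\qquad a+b\le n/3^j.
\end{equation}
Note that every interval meeting both $L$ and $R$ is a window of depth $0$.

\begin{definition}\label{def:glue}
The ordered graph $L*R$ arises from $L\cup R$ by joining, for each $0\le j<\ell$, the vertex $x_{j+1}$ to all other vertices that lie in some window of depth $j$.
\end{definition}

The two facts that we need about this operation are the following.

\begin{lemma}\label{lem:glue}
If $L$ and $R$ are interval-universal, then so is $L*R$.
\end{lemma}

\begin{lemma}\label{lem:size}
The graph $L*R$ has at most $\frac{11}{6}n$ more edges than $L\cup R$.
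\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_1$ be a single vertex and let $U_n=U_{\lceil n/2\rceil}*U_{\lfloor n/2\rfloor}$ for $n\ge2$. By Lemma~\ref{lem:glue}, $U_n$ is interval-universal, and in particular it contains all trees on $n$ vertices. The recursion has $\lceil\log_2n\rceil$ levels. The gluings on one level involve disjoint sets of vertices, so by Lemma~\ref{lem:size} they add at most $\frac{11}{6}n$ edges in total.
\end{proof}

The conditions in~\eqref{eq:window} mirror the next lemma, which is all that we use about forests. By a \emph{partition} of a graph we mean a distribution of its components among several possibly empty subgraphs.

\begin{lemma}\label{lem:split}
Let $a,b\ge0$ be integers and let $F$ be a forest with $|F|=a+b+1$. Then there are a vertex $v$, a partition $F_1,F_2,F_3$ of $F-v$ and integers $a',b'\ge0$ such that
\begin{equation}\label{eq:sizes}
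    |F_1|=a-a',\qquad |F_2|=a'+b',\qquad |F_3|=b-b'
\end{equation}
and
\begin{equation}\label{eq:shrink}
    a'\le a/2,\qquad b'\le b/2,\qquad a'+b'\le(a+b)/3.
\end{equation}
\end{lemma}

To embed a forest into a window, we will put $F_1$ into $L$ and $F_3$ into $R$. The middle part $F_2$ straddles the seam and goes into a window of the next depth.

\paragraph{Outline} Section~\ref{sec:glue} derives Lemma~\ref{lem:glue} from Lemma~\ref{lem:split}. Section~\ref{sec:other} proves Lemmas~\ref{lem:size} and~\ref{lem:split}, which completes the proof of Theorem~\ref{thm:main}. The extension to treewidth is carried out in Section~\ref{sec:tw}.

\section{Proof of Lemma~\ref{lem:glue}}\label{sec:glue}

Intervals inside $L$ or inside $R$ are universal by assumption, and all other intervals are windows. So it suffices to show that every window $W=W(j,a,b)$, of any depth $j$, is universal in $L*R$. We use induction on $a$. If $a=0$, then $W$ is an interval of $R$.

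Let $a\ge1$ and let $F$ be a forest on $a+b$ vertices. Apply Lemma~\ref{lem:split} with $a-1$ and $b$ to obtain $v,F_1,F_2,F_3$ and $a',b'$. By~\eqref{eq:window} and~\eqref{eq:shrink}, the set $W'=W(j+1,a',b')$ is a window of depth $j+1$, and it is universal since $a'<a$. Now $W$ is the disjoint union of the vertex $x_{j+1}$ and the three sets
\[
    \{x_{j+a'+2},\dots,x_{j+a}\},\qquad W',\qquad \{y_{b'+1},\dots,y_b\},
\]
see Figure~\ref{fig:window}. By~\eqref{eq:sizes}, their sizes are $|F_1|$, $|F_2|$ and $|F_3|$. The first is an interval of $L$ and the last is an interval of $R$, so all three are universal. Embed $F_1,F_2,F_3$ into them and map $v$ to $x_{j+1}$. All remaining edges of $F$ are incident with $v$, and $x_{j+1}$ is adjacent to all other vertices of $W$. Hence $W$ is universal.\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
    \draw (-7,0) rectangle (0,0.6);
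    \draw (0.2,0) rectangle (6.2,0.6);
    \draw[fill=gray!15] (-6.2,0) rectangle (-3.4,0.6);
    \draw[fill=gray!45] (-3.4,0) rectangle (-2.2,0.6);
    \draw (-2.2,0) rectangle (-1.6,0.6);
    \draw[fill=gray!45] (0.2,0) rectangle (1.3,0.6);
    \draw[fill=gray!15] (1.3,0) rectangle (4.6,0.6);
    \node at (-4.8,0.3) {$F_1$};
    \node at (-2.8,0.3) {$F_2$};
    \node at (-1.9,0.3) {$v$};
    \node at (0.75,0.3) {$F_2$};
    \node at (2.95,0.3) {$F_3$};
    \node at (-4.8,-0.3) {$a-1-a'$};
    \node at (-2.8,-0.3) {$a'$};
    \node at (-1.9,-0.3) {$1$};
    \node at (-0.8,-0.3) {$j$};
    \node at (0.75,-0.3) {$b'$};
    \node at (2.95,-0.3) {$b-b'$};
    \node at (-7.3,0.3) {$L$};
    \node at (6.5,0.3) {$R$};
\end{tikzpicture}
\caption{The embedding of $F$ into $W(j,a,b)$, with the sizes of the blocks written underneath. The two dark blocks form $W'$. The $j$ vertices just left of the seam do not belong to the window.}
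\label{fig:window}
\end{figure}

\section{Other proofs}\label{sec:other}

\subsection{Proof of Lemma~\ref{lem:size}}\label{sec:size}

By~\eqref{eq:window}, the windows of depth $j$ together cover at most $\min\{\ell/2^j,n/3^j\}$ vertices of $L$ and at most $\min\{r/2^j,n/3^j\}$ vertices of $R$. Thus the number of new edges is at most
\[
    \sum_{j\ge0}\min\Big\{\frac{n}{2^j},\frac{2n}{3^j}\Big\}
    = n+\frac n2+\sum_{j\ge2}\frac{2n}{3^j}
    = \frac{11}{6}n,
\]
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:split}

By symmetry let $a\le b$. After adding edges we may take $F$ to be a tree, which we root arbitrarily. Among the vertices with at least $a$ proper descendants (the root is one), let $v$ be farthest from the root. Call the subtrees rooted at the children of $v$ \emph{branches}. Each branch has at most $a$ vertices, and together they have at least $a$.

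Let $F_1$ be a largest union of branches with $|F_1|\le a$. Let $F_2$ be a branch outside $F_1$, or empty if there is none. Then
\begin{equation}\label{eq:greedy}
    |F_2|\le|F_1|\le a\le|F_1|+|F_2|.
\end{equation}
Indeed, if $F_2$ is empty, then $F_1$ contains all branches; otherwise we use that neither $F_2$ nor $F_1\cup F_2$ is a better choice than $F_1$. Let $F_3$ be the remainder of $F-v$. By~\eqref{eq:greedy}, both $F_2$ and $F_3$ have at most $b$ vertices. Exchanging their names if $F_3$ is the smaller one, we arrive at
\[
    |F_1|\le a,\qquad |F_3|\le b,\qquad |F_2|\le\min\{|F_1|,|F_3|\}.
\]
Set $a'=a-|F_1|$ and $b'=b-|F_3|$, so that~\eqref{eq:sizes} holds. Then $a'\le|F_2|\le|F_1|=a-a'$, likewise $b'\le b-b'$, and $3|F_2|\le|F_1|+|F_2|+|F_3|=a+b$. This is~\eqref{eq:shrink}.\qed

\section{Proof of Theorem~\ref{thm:tw}}\label{sec:tw}

Put $k=w+1$. We repeat the argument with sets of $k$ separating vertices in place of single vertices. In this section, Definition~\ref{def:universal} is read with graphs of treewidth at most $w$ instead of forests.

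\subsection{Splitting graphs of bounded treewidth}

\begin{lemma}\label{lem:split-tw}
Let $a,b\ge0$ be integers and let $F$ be a graph of treewidth at most $w$ with $|F|=a+b+k$. Then there are a set $S$ of $k$ vertices, a partition $F_1,F_2,F_3$ of $F-S$ and integers $a',b'\ge0$ that satisfy~\eqref{eq:sizes} and~\eqref{eq:shrink}.
\end{lemma}

\begin{proof}
Let $a\le b$, and take a rooted tree-decomposition of $F$ with bags of size at most $k$. We may assume that $|Z_c\setminus Z_t|\le1$ whenever $c$ is a child of $t$: otherwise subdivide $tc$ by nodes whose bags start from $Z_t\cap Z_c$ and acquire the vertices of $Z_c\setminus Z_t$ one at a time.

Let $V_t$ be the union of the bags in the subtree rooted at $t$. Among the nodes with $|V_t\setminus Z_t|\ge a$ (the root is one), let $t$ be farthest from the root. The \emph{branches} are now the subgraphs induced by the sets $V_c\setminus Z_t$, where $c$ is a child of $t$. They are disjoint unions of components of $F-Z_t$, no two of them meet, and together they have at least $a$ vertices. Each has at most $|V_c\setminus Z_c|+1\le a$ vertices.

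Choose $F_1$ and $F_2$ as in Section~\ref{sec:split}, so that~\eqref{eq:greedy} holds. As $|F_1|+|F_2|\le2a\le a+b$, we can extend $Z_t$ to a set $S$ of $k$ vertices that avoids $F_1\cup F_2$. Let $F_3$ be the remainder of $F-S$. The three parts have $a+b$ vertices in total, and the rest of the proof in Section~\ref{sec:split} applies word for word.
\end{proof}

\subsection{Gluing}

Let $L$ and $R$ be interval-universal, with vertices numbered as in Section~\ref{sec:overview}. A window of depth $j$ is now a set
\[
    W(j,a,b)=\{x_{jk+1},\dots,x_{jk+a}\}\cup\{y_1,\dots,y_b\}
\]
with $jk+a\le\ell$ that satisfies~\eqref{eq:window}. Let $X_j=\{x_i: jk<i\le\min\{(j+1)k,\ell\}\}$. We form $L*R$ by joining, for all $j\ge0$, each vertex of $X_j$ to all other vertices that lie in some window of depth $j$. By the count in Section~\ref{sec:size}, this adds at most $\frac{11}{6}kn$ edges.

To see that $L*R$ is interval-universal, we show again by induction on $a$ that each window $W=W(j,a,b)$ is universal. Let $F$ be a graph on $a+b$ vertices of treewidth at most $w$. If $a<k$, then $W\cap V(L)\subseteq X_j$; we map any $a$ vertices of $F$ to this set and embed the rest into the interval $\{y_1,\dots,y_b\}$. If $a\ge k$, we apply Lemma~\ref{lem:split-tw} with $a-k$ and $b$. Then $W$ is the disjoint union of $X_j$, an interval of $L$ of size $|F_1|$, the window $W(j+1,a',b')$ of size $|F_2|$, and an interval of $R$ of size $|F_3|$. We map $S$ to $X_j$ and embed $F_1,F_2,F_3$ into the other three sets, which are universal. In both cases the remaining edges are present, because each vertex of $X_j$ is adjacent to all other vertices of $W$.

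Finally, let $U_n$ be the complete graph for $n\le k$, and $U_n=U_{\lceil n/2\rceil}*U_{\lfloor n/2\rfloor}$ for $n>k$. These graphs are interval-universal. For $n\ge k$ the recursion has $\lceil\log_2(n/k)\rceil$ levels of gluings, each adding at most $\frac{11}{6}kn$ edges, and the complete graphs at the bottom have at most $wn/2$ edges in total. This proves Theorem~\ref{thm:tw}.\qed

\end{document}
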